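\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\dr}{\partial}
\newcommand{\w}{\wedge}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\parindent=0pt
{\large\bf The Liouville--Arnold--Nekhoroshev theorem for non-compact
invariant manifolds without the holonomy condition}
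\bigskip

{\bf Abstract.}
We consider a partially integrable Hamiltonian system with complete flows
whose invariant manifolds are mutually diffeomorphic, but are not assumed to
form a fibration. Action variables are shown to exist around entire level
surfaces of the integrals, except for a closed nowhere dense union of these
surfaces. Any closed nowhere dense set of energies can be exceptional. There
are no exceptions if all the integrals but one are momenta of cyclic
coordinates and the level surfaces are compact modulo these coordinates. In
particular, the periods of a proper Hamiltonian whose trajectories are all
circles are locally bounded.
\medskip

PACS numbers: 45.20.Jj, 02.30.Ik
}

\section{Introduction}

Recall that a partially integrable Hamiltonian system on a $2n$-dimensional
symplectic manifold consists of $k\leq n$ independent functions in involution,
the case $k=n$ being that of complete integrability. Their Hamiltonian vector
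fields span a $k$-dimensional foliation $\cF$, whose leaves are the invariant
manifolds of the system. Each leaf lies in a {\it level surface}, by which we
mean a connected component of a common level set of the integrals.

The theorems of Liouville--Arnold \cite{arn} and Nekhoroshev \cite{nek} give
action-angle coordinates around compact leaves (see \cite{zung} for a modern
account). Fiorani, Giachetta and Sardanashvily \cite[Theorems 1 and 3]{fgs}
extended them to leaves $\R^{k-m}\times T^m$ under the following conditions:
\begin{itemize}
\item[(i)] the Hamiltonian vector fields of the integrals are complete;
\item[(ii)] the leaves of $\cF$ are mutually diffeomorphic;
\item[(iii)] $\cF$ has a transversal with trivial holonomy pseudogroup, i.e.,
the leaves form a fibration.
\end{itemize}
Their result has since been brought into Darboux form \cite{gms}, made global
\cite{fs}, and carried over to superintegrable systems and Poisson manifolds
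\cite{ks,sard}. All the versions known to us retain condition (iii). Near a
given leaf, this condition is automatic if $k=n$. If $k<n$, it amounts to
having $2(n-k)$ further integrals which separate the leaves.

Here we study what follows from (i) and (ii) alone. We prove that, if one leaf
of a level surface $W$ has a finite holonomy group, then so do all leaves of
$W$, and $m$ action variables generate a torus action around the whole of $W$.
The remaining level surfaces, called exceptional, fill a closed nowhere dense
set (Theorem \ref{main}). Along every leaf of a non-exceptional surface there
are generalized action-angle coordinates modulo a finite group, and we give a
necessary and sufficient condition for this chart to be one-to-one (Theorem
\ref{chart}). This contains Theorems 1 and 3 of \cite{fgs} and their Darboux
form in \cite{gms}.

We then show that no exceptional surfaces exist if $k-1$ of the integrals are
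momenta of cyclic coordinates and the level surfaces are compact modulo these
coordinates (Theorem \ref{cyc}). For such systems, condition (iii) can be
deleted altogether, at the unavoidable price of the finite group. Without
compactness, any closed nowhere dense set of energies can be exceptional
(Proposition \ref{sharp}), so that the description of the exceptional set in
Theorem \ref{main} is sharp. We leave open whether a compact level surface of
a system with $k\geq2$ can be exceptional in the absence of cyclic coordinates.

The obstacle to removing (iii) is the one met in the periodic orbit
conjecture. A flow on a compact connected manifold can have all orbits closed,
some with finite and some with infinite holonomy, and then its periods are
unbounded \cite{ev,sul}. This is excluded on compact three-manifolds
\cite{eps}, under a homological condition \cite{ems}, and for geodesible
flows \cite{wad}, which include the flows on energy surfaces of contact type.
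A common period on a compact energy surface in a cotangent bundle is asserted
in \cite{miy}, but the argument there starts from a transverse Liouville
vector field, i.e., from the contact type case. For $k=1$, Theorem \ref{cyc}
settles the conjecture for Hamiltonian flows near any compact regular energy
surface, with no contact or exactness condition (Corollary \ref{poc}). It does
require the trajectories to be closed on the neighbouring surfaces too. An
analogue of the passage from one leaf to all leaves is known for holomorphic
foliations of compact K\"ahler manifolds \cite{per}.

Several ideas in the proofs are borrowed. Lemma \ref{per}(a) is the classical
period-energy relation \cite{gor}. The combination of Baire's and Newman's
theorems goes back to Montgomery \cite{mon}, and was applied to flows in
\cite{eps,mak,wad}. The model in Theorem \ref{chart} is that of Marle and
Guillemin--Sternberg \cite{gs,mar}, and its construction is standard once the
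torus action is available. Theorem \ref{cyc} comes from confronting the
polynomial of Duistermaat and Heckman \cite{dh}, which bounds periods from
above, with an estimate in the manner of Yorke \cite{yor} and Bangert
\cite{ban}, which bounds them from below.

\section{Partially integrable systems}

Manifolds are smooth, Hausdorff, second countable and without boundary, and
repeated indices are summed. Let $F_1,\ldots,F_k$ be smooth functions in
involution on a $2n$-dimensional symplectic manifold $(Z,\Om)$. Passing to the
open invariant set of regular points, we assume that
$F=(F_\la):Z\to\R^k$ is a submersion. The coordinates on its target are
denoted by $r_\la$. The Hamiltonian vector fields are defined by
$\vt_\la\rfloor\Om=-dF_\la$.

Conditions (i) and (ii) are assumed throughout. The flows of $\vt_\la$ make up
a locally free action $A(s,x)=g_sx$ of $\R^k$, whose orbits are the leaves, and
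\begin{equation}
A^*\Om=\Om+dF_\la\w ds^\la. \label{act}
\end{equation}
Elements of the isotropy group $K_x\subset\R^k$ are called the periods of $x$.
This group is discrete and is constant along a leaf. By (ii), its rank $m$ is
independent of $x$.

By a transversal at $x$ we mean a submanifold $S\ni x$ of dimension $2n-k$ such
that $A$ is an open imbedding of $\{|s|<\ve\}\times S$ for some $\ve>0$. Given
$v\in K_x$, the implicit function theorem provides a smooth $\R^k$-valued
function $\tau$ near $x$ in $S$ such that
\[
\tau(x)=v,\qquad h(y):=g_{\tau(y)}y\in S.
\]
We call $\tau$ and $h$ the return time and the return map of $v$. The map $h$
preserves $F$. The choice of $\ve$ and the formula (\ref{act}) give
\begin{gather}
w\in K_y,\quad |w-\tau(y)|<\ve\quad\Longrightarrow\quad
w=\tau(y),\quad h(y)=y, \label{uni}\\
h^*(\Om|_S)=\Om|_S+dF_\la\w d\tau^\la. \label{pe}
\end{gather}
The germ of $h$ is the holonomy of the loop $v$ in the leaf $\R^k/K_x$. Thus
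the holonomy group of this leaf is $K_x/L_x$, where $L_x$ consists of the
periods whose return map is the identity near $x$.

A {\it period field} on a subset $C\subset Z$ is a continuous map $v:C\to\R^k$
with $v(y)\in K_y$ for all $y\in C$. By (\ref{uni}), the return time and the
return map of $v(x)$ satisfy $\tau=v$ and $h=\id$ on $C\cap S$ near $x$.
Conversely, $v(g_sy)=\tau(y)$, $|s|<\ve$, is a period field over the fixed
point set of $h$. Hence $L_x$ is the group of those periods which extend to a
period field on a neighbourhood of $x$. Note also that a period field on an
open set is locally constant along the leaves.

\begin{lem} \label{per}
{\rm (a)} A period field on an open subset of $Z$ locally takes the form
$v^\la=(\dr I/\dr r_\la)\circ F$ with a smooth function $I$.

{\rm (b)} For almost all $r\in\R^k$, every period field on an open subset of
$F^{-1}(r)$ is locally constant.

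{\rm (c)} Every non-empty open or closed set $C\subset Z$ has a non-empty
relatively open subset which carries $m$ pointwise linearly independent period
fields.
\end{lem}

\begin{proof}
(a) Here $h=\id$, so $dF_\la\w d\tau^\la=0$ by (\ref{pe}). By Cartan's lemma,
each $d\tau^\la$ is a linear combination of the $dF_\mu$. Hence $\tau$ is
locally a function of $F$, and the form $\tau^\la dr_\la$ is closed.

(b) Let $\Sigma$ be the set of points having a period whose return map has a
differential other than the identity at that point. It is a union of leaves.
The set of pairs $(w,y)$ with $w\in K_y$ is covered by countably many
neighbourhoods in each of which (\ref{uni}) applies to a single pair
$(\tau,h)$. Therefore, $\Sigma$ is covered by countably many sets
\[
\{g_sy\;:\;|s|<\ve,\ h(y)=y,\ T_yh\neq\id\}.
\]
Near a point $y$ occurring here, the fixed points of $h$ lie in the zero set of
a component of $h-\id$ whose differential does not vanish. So $\Sigma$ has
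measure zero. By Fubini's theorem, $\Sigma\cap F^{-1}(r)$ has measure zero in
$F^{-1}(r)$ for almost all $r$.

Take such an $r$ and a period field $v$ near a point $x$ in $F^{-1}(r)$. Then
$\tau=v$ and $h=\id$ on a neighbourhood of $x$ in $S\cap F^{-1}(r)$. The points
outside $\Sigma$ are dense in this neighbourhood. At each of them, $T_yh$ is
the identity on the whole of $T_yS$, so (\ref{pe}) and Cartan's lemma show that
$d\tau$ vanishes on $\ker dF$. By continuity, $\tau$ is constant near $x$ in
$S\cap F^{-1}(r)$.

(c) The tuples $(v_1,\ldots,v_m,y)$, where $y\in C$ and $v_i\in K_y$ are
linearly independent, form a locally compact second countable space. Its
projection to $C$ is onto by (ii), and is locally injective by (\ref{uni}).
Hence $C$ is a countable union of compact sets over each of which this
projection has a continuous section. By Baire's theorem, one of them has an
interior point in $C$.
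\end{proof}

We shall use Newman's theorem \cite{dre,new}: {\it a homeomorphism of finite
order of a connected manifold which fixes every point of a non-empty open set
is the identity.}

\begin{theo} \label{main}
Let a partially integrable system satisfy conditions {\rm (i)} and {\rm (ii)},
and let $B$ be the union of the leaves whose holonomy group is infinite. Then
$B$ is closed and nowhere dense, and it is a union of level surfaces. Any level
surface $W\not\subset B$ has an open neighbourhood $U$ with the following
properties.

{\rm (I)} The set $N=F(U)$ is a ball, and each fibre $W_r$ of $F:U\to N$ is a
level surface.

{\rm (II)} There are independent functions $I_1,\ldots,I_m$ on $N$ such that
the Hamiltonian flows of $I_i\circ F$ define an action of $T^m=\R^m/\bZ^m$
on $U$.

{\rm (III)} For any $x\in W_r$, the group $L_x$ is the lattice $L(r)$ generated
by the gradients of the $I_i$ at $r$, and the isotropy group of $x$ in $T^m$
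is the holonomy group $K_x/L(r)$. The action is free on a dense subset of
each $W_r$.
\end{theo}

\begin{proof}
A point lies outside $B$ iff some neighbourhood of it carries $m$ independent
period fields. So $B$ is closed, and it is nowhere dense by Lemma \ref{per}(c).
In parts (A) and (B), $W$ is a level surface over a value $r$ as in Lemma
\ref{per}(b). We show there that a period common to the points of a non-empty
open subset of $W$ is common to all points of $W$.

(A) For $x\in W$, let $\La_x\subset K_x$ be the group of those $v$ for which
$g_v=\id$ near $x$ in $W$. It is constant along the leaves. Let $W^0$ be the
set of points where it has rank $m$.

Take $x\in W^0$. Being finitely generated, $\La_x$ acts trivially on a
connected open neighbourhood of $x$ in $W$, and hence on its saturation $V$ by
leaves. So $\La_x\subset\La_y$ for $y\in V$. Conversely, if $v\in\La_y$, then a
non-zero multiple of $v$ lies in $\La_x$ because $K_y$ has rank $m$. Thus $g_v$
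has finite order on the connected manifold $V$, and $v\in\La_x$ by Newman's
theorem. Consequently, $W^0$ is open and $\La_x$ is locally constant on it.

(B) Suppose that the closed set $C=W\setminus W^0$ is not empty. By Lemma
\ref{per}(c), there are independent period fields $v_1,\ldots,v_m$ on a
neighbourhood in $C$ of some point $c\in C$. Let $S$ be a transversal at $c$,
and let $\tau_i$, $h_i$ be the return times and maps of $v_i(c)$. Choose a
connected open neighbourhood $D$ of $c$ in $S\cap W$ on which they are defined
and such that $\tau_i=v_i$, $h_i=\id$ on $D\cap C$. We claim that $h_i=\id$
on $D$.

Let $O$ be a component of $D\setminus C$, and let $\La$ be the value of
$\La_y$ on $O$. Put $O'=\{y\in D\setminus C:\La_y=\La\}$. By (A), this is an
open set whose boundary in $D$ lies in $C$. Therefore, the map
\[
f=h_i\ \mbox{ on } O',\qquad f=\id\ \mbox{ on } D\setminus O'
\]
is continuous. Since $D$ is connected, $O$ has a boundary point $b\in D\cap C$.
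We have $f(b)=b$ and, by continuity, $\La\subset K_b$. As both of these groups
have rank $m$, there is an integer $\nu\geq1$ with $\nu v_i(b)\in\La$.

The map $h_i$ moves points along the leaves. So, if $y\in O'$ is close to $b$,
its first $\nu$ iterates stay in $O'$, and
\[
f^\nu(y)=g_wy,\qquad w=\sum_{j=0}^{\nu-1}\tau_i(h_i^j(y)).
\]
The vector $w$ is close to $\nu v_i(b)\in K_y$. Since both $y$ and $g_wy$ lie
in $S$, it follows that $f^\nu(y)=y$. Thus $f^\nu=\id$ near $b$. Take a small
open neighbourhood of $b$, intersect its preimages under
$\id,f,\ldots,f^{\nu-1}$, and let $V$ be the component of $b$ in the result.
Then $f$ is a homeomorphism of $V$ of finite order.

The set $O'$ is not dense in $V$, for otherwise $\La$ would act trivially near
$b$ in $W$, contrary to $b\in C$. Hence $f$ is the identity on a non-empty open
subset of $V$, and so on all of $V$ by Newman's theorem. In particular,
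$h_i=\id$ on the non-empty open set $O\cap V$. There, $\tau_i$ defines a period
field on an open subset of $W$, which is locally constant by the choice of $W$.
So $\tau_i$ takes a value $w_0\in\La$ at some point of $O$. The set
$\{y\in O:\tau_i(y)=w_0\}$ is closed in $O$, and it is open by (\ref{uni}).
Therefore $h_i=\id$ on $O$, and the claim follows.

Now $\tau_1,\ldots,\tau_m$ define independent period fields near $c$ in $W$.
They are locally constant, whence $c\in W^0$, a contradiction. Thus $W^0=W$,
and $\La_x$ is the same for all $x\in W$.

(C) Let $x_0$ be any point outside $B$. By Lemma \ref{per}(a), a basis of
$L_{x_0}$ extends to period fields $v_i\circ F$ on a neighbourhood $V$ of
$x_0$, where $v_i$ are the gradients of independent functions $I_i$ on
$N=F(V)$. We choose $V$ so that $N$ is a ball and the fibres of $V\to N$ are
connected. Let $U$ be the union of the level surfaces meeting $V$. It is open,
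being the saturation of an open set with respect to a foliation. It is also
connected, and it satisfies (I).

For any $r\in N$, the map $g_{v_i(r)}$ is the identity on $V\cap W_r$. By (B),
it is the identity on $W_r$ for almost all $r$. These surfaces are dense in $U$
because $F$ is open. By continuity, $v_i\circ F$ are period fields on the whole
of $U$. Hence $U\cap B=\emptyset$, which proves that $B$ is a union of level
surfaces. The Hamiltonian vector field of $I_i\circ F$ is $v_i^\la\vt_\la$, and
the action in (II) reads
\[
t\cdot x=g_{t^iv_i(F(x))}\,x,\qquad t\in T^m.
\]

(D) For $x\in W_r$, the lattice $L(r)$ has finite index in $K_x$. So the
isotropy group of $x$ in $T^m$ is the finite group $K_x/L(r)$. Suppose that
$t\in T^m$ fixes all points of a non-empty open subset of $W_r$. Since $t$
preserves $F$, its differential at such a point is unipotent. Having finite
order, this differential is the identity. But $t$ is an isometry of an
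invariant metric on the connected manifold $U$, so it acts trivially on $U$.
Then $t^iv_i(F(x_0))\in L_{x_0}$, i.e., $t=0$.

The holonomy of the leaf through $x$ is the action of the isotropy group on an
invariant transversal, and we have just seen that this action is faithful.
Hence $L_x=L(r)$. Finally, only countably many $t\neq0$ have fixed points, and
each of them fixes a closed nowhere dense subset of $W_r$. Baire's theorem
completes the proof of (III).
\end{proof}

The level surfaces contained in $B$ are called {\it exceptional}. Let us turn
to coordinates on the other ones. We say that the leaf through $x$ is
{\it non-returning} if there are a neighbourhood $V$ of $x$ and a number $R$
such that any two points of $V$ lying on a common leaf are related by some
$g_s$ with $|s|\leq R$. This property is independent of the choice of $x$ in
the leaf. Put $G=\R^{k-m}\times T^m$.

\begin{theo} \label{chart}
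Under conditions {\rm (i)} and {\rm (ii)}, let $M$ be any leaf of a
non-exceptional level surface, and let $\Gamma\subset T^m$ be its holonomy
group. There exist balls $N\subset\R^k$ and $D\subset\R^{2(n-k)}$, a linear
symplectic action of $\Gamma$ on $D$, and a local diffeomorphism
\begin{equation}
\Psi:N\times(D\times G)/\Gamma\to Z,\qquad
\gamma(z,y)=(\gamma z,y-\gamma), \label{tube}
\end{equation}
onto an open saturated neighbourhood of $M$ with the following properties. It
maps the central cylinder $G/\Gamma$ bijectively onto $M$. With respect to the
coordinates $(I_\la;p_A,q^A;y^\la)$ on $N\times D\times G$, the functions
$F_\la\circ\Psi$ depend only on the $I_\mu$, and
\begin{equation}
\Psi^*\Om=dI_\la\w dy^\la+dp_A\w dq^A. \label{can}
\end{equation}
The map $\Psi$ is one-to-one for sufficiently small $N$ and $D$ iff $M$ is
non-returning.
\end{theo}

\begin{proof}
(A) Fix $x\in M$. Complete the functions $I_i$ of Theorem \ref{main} to
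coordinates $(I_\la)$ near $F(x)$, and regard them as functions on $Z$. Their
Hamiltonian flows define an action of $G$ near the level surface of $x$. Its
orbits are the leaves, and all its isotropy groups lie in $T^m$.

Choose a $\Gamma$-invariant transversal $S$ at $x$. The form $\Om$ is
non-degenerate on the fibres of $I|_S$. Averaging over $\Gamma$, we obtain
coordinates $(I,z)$ on $S$, with $z(x)=0$, in which $\Gamma$ acts linearly on
$z$. After a linear change of $z=(p_A,q^A)$, this action is orthogonal and
$\Om$ agrees at $x$ with $\om_0=dp_A\w dq^A$ along the fibre. Apply Moser's
proof of the Darboux theorem in each fibre, using the radial homotopy operator.
This construction is equivariant, smooth in $I$, and fixes $z=0$. So we can
assume that $S=N\times D$ and that $\Om$ equals $\om_0$ on every fibre.

A primitive of $\Om|_S-\om_0$ is then closed on the fibres. Subtracting the
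differential of a function and averaging, we bring it into the form
$f^\la dI_\la$, where the $f^\la$ are $\Gamma$-invariant and can be taken to
vanish at $x$. Put
\[
\Psi(I,z,y)=(y+f(I,z))\cdot(I,z).
\]
The formula (\ref{act}), applied to the functions $I_\la$, yields
\[
\Psi^*\Om=\om_0+df^\la\w dI_\la+dI_\la\w d(y^\la+f^\la),
\]
which is (\ref{can}). Hence $\Psi$ is a local diffeomorphism. It is
$G$-equivariant and factorizes through (\ref{tube}). Since $\Gamma$ is the
isotropy group of $x$, it maps $G/\Gamma$ bijectively onto $M$.

(B) Replace $S$ with the transversal $\Psi(N\times D\times\{0\})$. Let $M$ be
non-returning, and suppose that $\Psi$ fails to be one-to-one however small $N$
and $D$ are. Then there are $x_j\in S$ and $y_j\in G\setminus\Gamma$ such that
$y_j\cdot x_j\in S$, and both $x_j$ and $y_j\cdot x_j$ tend to $x$. By
assumption, $y_j\cdot x_j=y'_j\cdot x_j$ for a bounded sequence $y'_j$. Since
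$y_j-y'_j\in T^m$, a subsequence of $y_j$ converges, and its limit $\gamma$
belongs to $\Gamma$. The elements $y_j-\gamma\to0$ send $x_j\in S$ into $S$.
So $y_j=\gamma$ for large $j$, a contradiction.

Conversely, let $\Psi$ be one-to-one, and let $V$ be the image of a compact
neighbourhood of $\Psi^{-1}(x)$. The elements of $G$ which send a point of $V$
into $V$ form a compact set. Hence $M$ is non-returning.
\end{proof}

Under condition (iii), a transversal at $x$ meets each leaf at most once. Then
$\Gamma$ is trivial, the level surface of $x$ is not exceptional, and $M$ is
non-returning with $R=2\ve$. So (\ref{tube}) is a trivial bundle with
action-angle coordinates, as in \cite[Theorem 3]{fgs} and \cite{gms}. For a
completely integrable system, $F$ is one-to-one on a small transversal, and the
same argument gives \cite[Theorem 1]{fgs}.

Neither the finite group nor the non-returning condition can be omitted. The
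oscillator on $\R^4\setminus\{0\}$ with frequencies $1$ and $2$ has leaves with
$\Gamma=\bZ_2$. The Hamiltonian $p_1+\sqrt2p_2$ on $T^*T^2$ satisfies (i) and
(ii), but has no non-returning leaf.

\section{Systems with cyclic coordinates}

If $m=0$, there are no exceptional surfaces, so let $m\geq1$. We say that the
integrals $F_a$, $a=1,\ldots,k-1$, are {\it momenta of cyclic coordinates} if
\begin{equation}
Z=Y\times G',\qquad G'=\R^{k-m}\times T^{m-1},\qquad \vt_a=\dr/\dr t^a,
\label{cy}
\end{equation}
where $(t^a)$ are the standard coordinates on $G'$. This is no restriction if
$k=1$. If $m=1$, it just means that the $\vt_a$ generate a proper action of
$\R^{k-1}$. For instance, the Hamiltonian of the autonomous extension of a
time-dependent system with complete flow generates a proper action of $\R$.

\begin{theo} \label{cyc}
Let a partially integrable system satisfy conditions {\rm (i)}, {\rm (ii)} and
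{\rm (\ref{cy})}, and let $W$ be a level surface such that $W/G'$ is compact.
Then $W$ is not exceptional, and all its leaves are non-returning.
Consequently, $W$ has a neighbourhood with the torus action of Theorem
\ref{main}, and every leaf in $W$ has a saturated neighbourhood
symplectomorphic to the model {\rm (\ref{tube}) -- (\ref{can})}.
\end{theo}

\begin{proof}
(A) The map $F$ descends to a submersion of $Y$, and $Q=W/G'$ is a compact
component of one of its fibres. Restricting to a neighbourhood of $Q$, we can
assume that $Y=N\times Q$, where $N$ is a ball and $F$ is the projection. Write
$Q_r=\{r\}\times Q$ and $\ell=n-k$, so that $\dim Q=2\ell+1$.

The closed form $\om=\Om-dF_a\w dt^a$ is annihilated by the $\vt_a$ and hence
descends to $Y$. The field $\vt_k$ projects onto a nowhere vanishing field $X$
on $Y$, tangent to the $Q_r$, and
\begin{equation}
X\rfloor\om=-dr_k+b^adr_a,\qquad b^a=\vt_k\rfloor dt^a. \label{red}
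\end{equation}
The kernel of $\om$ on $Q_r$ is spanned by $X$. The leaves are the products of
$G'$ with the trajectories of $X$. By (ii), all these trajectories are closed.

By Theorem \ref{main}, $B=F^{-1}(E)$ for a closed nowhere dense set
$E\subset N$. We must show that $E$ is empty. The last components $v^k$ of the
vectors $v\in K_x$ are the periods of the corresponding trajectory of $X$. The
vectors with $v^k=0$ form the fixed lattice $\bZ^{m-1}$ which defines $G'$, and
this lattice lies in every $L_x$. For $r\notin E$, let $P(r)>0$ generate the
group of last components of the vectors of $L(r)$. It is a common period of
the trajectories in $Q_r$. The elements of $\bZ^{m-1}$ have locally constant
coordinates in the basis $v_i(r)$ of $L(r)$. Hence $P$ is locally the last
component of a fixed integer combination of the $v_i(r)$, and it is smooth.

(B) Let $O\subset N\setminus E$ be open and connected. The field $\xi=PX$
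generates an action of $\R/\bZ$ on $O\times Q$, which preserves the restriction
of $\om$ to each $Q_r$. So the average $\bar\om$ of $\om$ under this action
agrees with $\om$ on each $Q_r$. The form $\beta=-\xi\rfloor\bar\om$ is closed.
By (\ref{red}), it is a combination of the $dr_\la$ in which the coefficient of
$dr_k$ is $P$. Since $Q$ is connected, $\beta$ is the pull-back of a closed
form on $O$. On the universal covering $\widetilde O$ of $O$, we have
\[
\beta=dI,\qquad \dr I/\dr r_k=P.
\]
Choose a one-form $\alpha$ on $Y$ with $\alpha(X)=1$, orient $Q_r$ by
$\alpha\w\om^\ell$, and put $\vol(r)=\int_{Q_r}\alpha\w\om^\ell$. This is a
smooth positive function on the whole of $N$. Choose also an invariant one-form
$\theta$ on $O\times Q$ with $\theta(\xi)=1$, and put
\[
a_j(r)=\int_{Q_r}\theta\w(d\theta)^j\w\bar\om^{\ell-j},\qquad 0\leq j\leq\ell.
\]
Then $a_0=\vol/P$. By Stokes' theorem, $\dr a_j/\dr r_\la$ is the integral over
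$Q_r$ of the form
\[
\eta=(\dr/\dr r_\la)\rfloor\big((d\theta)^{j+1}\w\bar\om^{\ell-j}\big).
\]
On $Q_r$, this form has top degree and so equals $\theta\w(\xi\rfloor\eta)$.
Using $\xi\rfloor d\theta=0$ and $\xi\rfloor\bar\om=-\beta$, we find
\[
da_j=(\ell-j)\,a_{j+1}\beta\quad(j<\ell),\qquad da_\ell=0.
\]
Therefore, there is a non-zero polynomial $\rho$, depending on $O$, such that
\begin{equation}
\rho(I)=\frac{\vol}{P}>0,\qquad \rho(I)\frac{\dr I}{\dr r_k}=\vol
\qquad\mbox{on }\widetilde O. \label{dh}
\end{equation}

(C) Let $N_0\subset N$ be an open ball, $O$ a component of $N_0\setminus E$,
and $e\in N_0\cap E$ a boundary point of $O$. We claim that
\begin{equation}
P(r)\dist(r,E)\to0\qquad\mbox{as } r\to e,\ r\in O. \label{slow}
\end{equation}
Otherwise, there are points $r^{(j)}\to e$ of $O$ such that
$P(r^{(j)})\delta_j$ is bounded away from zero, where
$\delta_j=\dist(r^{(j)},E)\to0$. Let $I^{(j)}$ be the value of $I$ at a lift of
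$r^{(j)}$. By (\ref{dh}), $0<\rho(I^{(j)})\leq c_1\delta_j$ for a constant
$c_1$. Passing to a subsequence, we can assume that $I^{(j)}$ tends to a real
root $I_*$ of $\rho$.

For large $j$, the open ball of radius $\delta_j$ about $r^{(j)}$ lies in $O$.
Follow the lift of that radius of this ball which is parallel to the
$r_k$-axis and along which $I$ moves towards $I_*$. The function $I$ is
monotone on it, and never reaches $I_*$ because $\rho(I)>0$. Moreover, $|\rho|$
is monotone between $I_*$ and $I^{(j)}$ for large $j$. Integrating the second
equality (\ref{dh}) along this radius, we obtain
\[
c_2\delta_j\leq|I^{(j)}-I_*|\,\rho(I^{(j)})\leq c_1|I^{(j)}-I_*|\,\delta_j,
\]
where $c_2>0$ is a lower bound of $\vol$ near $e$. This is impossible for large
$j$, and (\ref{slow}) is proved.

(D) Suppose that $E\neq\emptyset$. By Lemma \ref{per}(c), there are $m$
independent period fields on a neighbourhood in $B$ of some point $x\in B$. One
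of them, say $v$, has $v^k(x)\neq0$. We can assume that $x\in Y\times\{0\}$,
and take for $S$ a small hypersurface in $Y$ transverse to $X$. Decreasing
$\ve$, we can also assume that consecutive visits of a trajectory of $X$ to $S$
are at least $\ve$ apart in time.

Choose coordinates $(r,z)$ on $S$ with $z(x)=0$. The return map of $v(x)$ reads
$h(r,z)=(r,h_r(z))$, and it is effected by the flow of $X$ in the time
$\tau^k$. After a rescaling of $z$, there is a ball $N_0$ about $F(x)$ such
that $h$ is defined on a neighbourhood of $\overline N_0\times\{|z|\leq2\}$,
and $h_r=\id$ there for all $r\in E$.

Let $O$ be any component of $N_0\setminus E$. It has a boundary point
$e\in N_0\cap E$. Let $\kappa(r)$ denote the $C^1$-norm of $h_r-\id$ on
$\{|z|\leq2\}$. Since $h$ is smooth, $\kappa(r)\leq c_3\dist(r,E)$ near $e$. By
(\ref{slow}), we can fix $r\in O$ such that
\begin{equation}
\kappa(r)P(r)/\ve<1/2. \label{small}
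\end{equation}
Since $P(r)\geq\ve$, the map $h_r$ is one-to-one on $\{|z|\leq2\}$.

Let $|z_0|<1$. By (\ref{small}), the iterates $z_j=h_r^j(z_0)$ with
$0\leq j\leq P(r)/\ve$ stay in $\{|z|<3/2\}$. They lie on one trajectory, which
meets $S$ in at most $P(r)/\ve$ points. So two of them coincide, and
$z_\nu=z_0$ for some $1\leq\nu\leq P(r)/\ve$. Let $u_j=z_{j+1}-z_j$,
$0\leq j<\nu$, and let $u_i$ be the longest of these vectors. Then
\[
|u_j-u_i|\leq\kappa(r)|z_j-z_i|\leq\kappa(r)\nu|u_i|\leq|u_i|/2.
\]
Since $\sum_ju_j=0$, this gives $\nu|u_i|\leq\nu|u_i|/2$, so $u_i=0$. Thus
$h_r=\id$ on $D=\{|z|<1\}$, and $\tau(r,z)$ is a period of $(r,z)$ for all
$z\in D$.

By Theorem \ref{main}(III), there is $z\in D$ for which all the periods of
$(r,z)$ lie in $L(r)$. So $\tau^k(r,z)=\mu P(r)$ for an integer $\mu$. Consider
the continuous function $\tau^k-\mu P$ on the connected set $O\times D$. In
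this time, the flow of $X$ takes a point $y\in S$ to $h(y)\in S$. Hence each
value of this function is either zero or at least $\ve$ in modulus. It vanishes
at one point, so it vanishes identically, and $h=\id$ on $O\times D$.

As $O$ is arbitrary, $h=\id$ on $N_0\times D$. Then $L_x$ contains $v(x)$ as
well as $\bZ^{m-1}$, and so it has rank $m$. This contradicts $x\in B$. Hence
$E=\emptyset$.

(E) Now $P$ is continuous on $N$. Let $V$ be a compact neighbourhood in $Z$ of
a point of $W$. Two points of $V$ on a common leaf are related by some $g_s$
with $0\leq s^k\leq\max_{F(V)}P$. The other components of $s$ represent an
element of $G'$ which sends a point of a fixed compact set into $V$. Such
elements form a compact subset of $G'$, so $s$ can be chosen bounded. Thus the
leaves in $W$ are non-returning.
\end{proof}

The case of a single integral deserves a separate statement.

\begin{cor} \label{poc}
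Let $W$ be a compact connected regular energy surface of a smooth Hamiltonian
$H$ on a symplectic manifold, and let all trajectories through some
neighbourhood of $W$ be closed. Then, near $W$, $H$ is a function of the
momentum map of a Hamiltonian circle action. In particular, the periods are
bounded near $W$, and the trajectories of each nearby energy surface have a
common period, which depends smoothly on the energy.
\end{cor}

\section{Systems with exceptional level surfaces}

It remains to see that exceptional surfaces do occur. Consider
$\R\times(\R/\bZ)\times\bC^\ell$ with the coordinates
$(u,\varphi,z_A=q^A+ip_A)$ and the form $\Om=du\w d\varphi+dp_A\w dq^A$. Over an
interval of values of $u$, let
\begin{equation}
J=\frac12\sum_A\pm|z_A-c_A(u)|^2, \label{J}
\end{equation}
where the $c_A$ are smooth. The flow of $J$ preserves $u$ and turns each $z_A$
about $c_A(u)$ with period $2\pi$. The velocity $\dot\varphi=\dr J/\dr u$ is
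real linear in the $z_A-c_A(u)$, and so has zero mean. Hence, away from the
centres $z=c(u)$, all trajectories of $J$ are circles of least period $2\pi$.
If $J=f(H)$ with $f'\neq0$, the trajectories of $H$ are the same circles, and
their least period is $2\pi|f'(H)|$.

For $\ell=1$, take
\begin{equation}
H=\frac{u}{|1-uz|}\qquad\mbox{on}\qquad Z=\{uz\neq1\}. \label{ex}
\end{equation}
If $u\neq0$, then $1/(2H^2)=|z-1/u|^2/2$ is of the form (\ref{J}), so the
trajectories are circles of least period $2\pi|H|^{-3}$. If $u=0$, then
$dH=du$, and the trajectories are circles of period $1$. Thus (i) and (ii)
hold. Near a leaf with finite holonomy the least periods are bounded, so the
surface $H=0$ is exceptional.

For $\ell=2$, let $E$ be any closed nowhere dense subset of the interval
$(0,1)$. On a component $(a,b)$ of $(0,1)\setminus E$, put
\[
\si(u)=\frac1{b-u}-\frac1{u-a},\qquad
J=\frac12|z_1-e^{\si/2}|^2-\frac12|z_2-e^{-\si/2}|^2,\qquad
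\delta=\operatorname{arsinh}J-\si.
\]
Then $\si$ is a diffeomorphism of $(a,b)$ onto $\R$, and $\delta(u,0)=0$. In
terms of $w=e^{-\si/2}$, we have
\[
w^2J=\frac12|1-wz_1|^2-\frac{w^2}2|z_2-w|^2,\qquad
\delta=\ln\Big(w^2J+\sqrt{(w^2J)^2+w^4}\Big).
\]
So $\delta$ is a smooth function of $(w,z)$ near $w=0$ which vanishes at $w=0$.
Since $w(u)$ is flat at $b$, the extension of $\delta$ by zero is smooth across
$u=b$. The same holds at $u=a$ by the symmetry $\si\to-\si$,
$z_1\leftrightarrow z_2$.

The rational function $1/\si'$ has no real poles and vanishes at $a$ and $b$.
Let $\chi_t$ be the flow of the vector field $(1/\si')\dr/\dr u$. The function
$\Delta(u,z)=\chi_{\delta(u,z)}(u)-u$ is smooth on $\R\times\bC^2$, and it
vanishes if $z=0$ or $u\notin(a,b)$. For $u\in(a,b)$, we have
$u+\Delta\in(a,b)$ and
\begin{equation}
\sinh\si(u+\Delta(u,z))=J(u,z). \label{sh}
\end{equation}

Number the components of $(0,1)\setminus E$ by $j=1,2,\ldots$, and denote the
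above functions for the $j$-th component by $\si_j$, $J_j$, $\Delta_j$. Since
$\Delta_j(u,0)=0$, there is $0<\ve_j\leq1/j$ such that the $C^j$-norm of
$\Delta_j(u,\ve_jz)$ on $\{|z|\leq j\}$ is at most $2^{-j}$. Then
\[
H=u+\sum_j\Delta_j(u,\ve_jz),\qquad 0<u<1,
\]
is a smooth function. Over the $j$-th component, the centres of
$J_j(u,\ve_jz)$ satisfy $|z|^2=2\ve_j^{-2}\cosh\si_j(u)$. They go to infinity
at the ends of the component, and uniformly as $j\to\infty$. So they form a
closed set. Let $Z$ be its complement.

If $u\in E$, then $H=u$ and $dH=du$, and the trajectories are circles of period
$1$. If $u$ lies in the $j$-th component, then so does $H$. By (\ref{sh}), the
function $\ve_j^{-2}\sinh\si_j(H)$ is there of the form (\ref{J}). Hence the
trajectories are circles of least period
\[
2\pi\ve_j^{-2}\si_j'(H)\cosh\si_j(H).
\]
This period is continuous on the component, so these leaves have trivial
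holonomy. It tends to infinity at both ends of the component. Every
neighbourhood of a point of $E$ contains an end of some component, and the map
$H$ is open. So the least periods are unbounded near every point of
$H^{-1}(E)$, and $B=H^{-1}(E)$.

Finally, multiply either example by $T^*(\R^{k-m}\times T^{m-1})$, taking the
momenta as $k-1$ further integrals, and by a symplectic vector space. We arrive
at the following.

\begin{prop} \label{sharp}
For any $1\leq m\leq k<n$, there is a real analytic partially integrable system
which satisfies conditions {\rm (i)}, {\rm (ii)} and {\rm (\ref{cy})} and has
an exceptional level surface. If $k\leq n-2$, then for any closed nowhere dense
subset $E$ of $(0,1)$ there is a smooth system satisfying these conditions with
$F_k(Z)=(0,1)$ and $B=F_k^{-1}(E)$. In particular, the set $B$ in Theorem
\ref{main} can have positive measure, and the compactness condition in Theorem
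\ref{cyc} cannot be omitted.
\end{prop}

\end{document}
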